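\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\e}{\epsilon}
\newcommand{\bfs}{\texttt{RandomBoundedBFS}}
\newcommand{\tester}{\texttt{Tester}}

\title{Testing $H$-freeness on graphs of bounded expansion,\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every graph class of bounded expansion, the property of excluding a fixed subgraph $H$ can be tested with one-sided error and a constant number of random neighbor queries. This was proved by Humeau, Kant\'e, Mock, Picavet, and Vigny (STACS'26) and by Awofeso, Greaves, Lachish, Levi, and Reidl, extending a theorem of Czumaj and Sohler (FOCS'19).

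We give a short, self-contained proof. It rests on the following observation. Suppose that a graph is labeled by the vertices of a connected graph $H$, and that every vertex has neighbors of all the labels adjacent to its own. If the labeling is a centered coloring, then the graph contains $H$. A random search therefore finds $H$ as soon as its queries return the right labels, whichever vertices carry them.
\end{abstract}

\section{Introduction}

How much of a large graph must we read to find a small pattern in it? If the pattern occurs only once, we may have to read almost everything. \emph{Property testing} studies the case where it occurs so often that many edges must be deleted to get rid of it. One then hopes to find an occurrence with a number of queries that does not depend on the size of the graph.

The answer depends on how the graph is accessed. The classical settings are the dense model~\cite{GGR98} and the bounded degree model~\cite{GR02}. We work in the \emph{random neighbor model}, which is meant for sparse graphs of unbounded degree. Here a query names a vertex, and the answer is one of its neighbors, chosen at random. Vertices of large degree are the obstacle. A search that enters such a vertex along one copy of the pattern $H$ will usually leave along another, so it collects pieces of many different copies. One has to show that some of these pieces fit together.

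\medskip\noindent{\bf State of the art.}
Czumaj and Sohler~\cite{CS19} proved that a random breadth first search tests $H$-freeness on every class excluding a minor. Their analysis goes through a sequence of contractions to hypergraphs. Esperet and Norin~\cite{EN22} extended the result to all monotone properties on these classes.

Two proofs are known for classes of bounded expansion. Humeau, Kant\'e, Mock, Picavet, and Vigny~\cite{HKMPV26} reduce the problem to bounded treedepth, where~\cite{CS19} applies. They also treat that case directly: they split $H$ into sources and parallel parts, give a procedure that assembles compatible copies of the parts, and show that the search simulates this procedure. Awofeso, Greaves, Lachish, Levi, and Reidl~\cite{AGLLR25} trim the graph along an admissibility order, and then follow the growth of a set of discovered vertices until it covers a copy of $H$. For a given $H$, they only need the $|V(H)|$-admissibility to be bounded. On graphs of bounded degeneracy, $H$-freeness is not always testable, and Lachish, Levi, Newman, and Reidl~\cite{LLNR26} characterize the properties that are testable with one-sided error.

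\medskip\noindent{\bf Our contribution.}
We give a new proof of the main theorem of~\cite{HKMPV26}, for every class of bounded expansion and every graph $H$, connected or not (Theorem~\ref{thm:main}). The search is the same as in~\cite{HKMPV26}, with the same depth and breadth. The proof consists of two short lemmas and a product of probabilities, and it uses nothing about bounded expansion beyond its definition by colorings.

\medskip\noindent{\bf Organization and techniques.}
In Section~\ref{sec:labels} we label a linear number of vertices of the input by vertices of $H$. The labeling is a centered coloring, and a query at a labeled vertex returns any given adjacent label with constant probability. This step combines known ideas. The packing of copies, the random labels, and the pruning come from Czumaj and Sohler~\cite[Lemmas~18 and~20]{CS19}, random labels being the color-coding method of~\cite{AYZ95}. The restriction to a few classes of a sparsity coloring, aligned with the labels, comes from~\cite{HKMPV26}.

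The new step is Lemma~\ref{lem:copy} in Section~\ref{sec:copy}. It says that if all queries of a search return the right labels, then the explored graph contains a copy of a component of $H$. The lemma is deterministic, and its proof is the usual recursion on a vertex of unique color~\cite{NO06}, applied to \emph{the explored graph}. It replaces the decomposition of $H$, the assembly procedure, and the simulation in~\cite{HKMPV26}. The theorem follows in Section~\ref{sec:test}.

\section{Preliminaries}

\subsection{Graph notations}

Graphs are finite and simple. We write $|G|$ for the number of vertices of $G$, and $\Delta(G)$ for its maximum degree. A \emph{copy} of $H$ in $G$ is an injection $h\colon V(H)\to V(G)$ that maps edges to edges, and $G$ is \emph{$H$-free} if there is none.

In a digraph, the \emph{distance} of $v$ from $r$ is the length of a shortest directed path from $r$ to $v$. Connectivity, colorings, and copies in a digraph refer to the underlying undirected graph.

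\subsection{Sparsity}

A vertex coloring is \emph{centered} if in every nonempty connected subgraph some color occurs exactly once. It is \emph{$p$-centered} if this holds for those subgraphs that use at most $p$ colors. Both properties are inherited by subgraphs. We use the following standard form of the definition of Ne\v{s}et\v{r}il and Ossona de Mendez.

\begin{definition}[see \cite{NO08,DFMS19}]\label{def:be}
A class $\Cc$ has \emph{bounded expansion} if for every $p$ there is an integer $L$ such that every graph of $\Cc$ has a $p$-centered coloring with at most $L$ colors.
\end{definition}

The equivalent definition used in~\cite{HKMPV26} asks for a coloring with boundedly many colors in which any $i\le p$ classes induce a graph of treedepth at most $i$. For completeness, we recall why it implies Definition~\ref{def:be}. For each set of at most $p$ classes, fix a rooted forest of depth at most $p$ on their union, such that every edge within this union joins a vertex to one of its ancestors. Add to the color of each vertex its depth in each of the forests containing it. The number of colors stays bounded. A connected subgraph with at most $p$ new colors has all its vertices in one of the forests, where one of them is an ancestor of all the others. The new color of that vertex is unique in the subgraph.

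\begin{observation}\label{obs:edges}
If $G$ has a $p$-centered coloring with at most $L$ colors, where $p\ge2$, then every subgraph of $G$ with $s$ vertices has at most $Ls$ edges.
\end{observation}
\begin{proof}
No edge is monochromatic and no cycle alternates between two colors. So any two color classes of the subgraph induce a forest. Summing over all pairs of colors gives at most $(L-1)s$ edges.
\end{proof}

\subsection{Property testing and complexity}

A graph $G$ is \emph{$\e$-far} from being $H$-free if it cannot be made $H$-free by changing at most $\e|G|$ edges. In the \emph{random neighbor model}, an algorithm knows $V(G)$. A \emph{query} at a vertex returns a uniformly random neighbor of it, if there is one, independently of all other queries. A \emph{tester with one-sided error} for $H$-freeness on $\Cc$ always accepts the $H$-free graphs of $\Cc$, and rejects with probability at least $2/3$ each graph of $\Cc$ that is $\e$-far from being $H$-free. Its query complexity is \emph{constant} if the number of queries is bounded in terms of $H$, $\e$, and $\Cc$.

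If $|G|<|H|$, a tester can accept at once. Otherwise, deleting the isolated vertices of $H$ does not change which graphs on $V(G)$ contain $H$, and if $H$ has no edge, a tester can reject at once. We may therefore assume that the graph to be tested for has at least two vertices, none of them isolated.

\subsection{Random Bounded BFS and the tester}

We use the search of~\cite{CS19,HKMPV26}, recording the direction in which each edge is found.

\begin{quote}
$\bfs(G,t,d)$. Pick a uniformly random \emph{root} $r\in V(G)$, which is the first discovered vertex. In each of $t$ rounds, make $d$ queries at every vertex that was discovered before this round and has not been queried yet. Return the digraph $D$ on the discovered vertices that has an arc $vw$ whenever a query at $v$ returned $w$.
\end{quote}

The queried vertices are exactly those at distance less than $t$ from $r$ in $D$. The number of queries is at most $d+d^2+\dots+d^t\le td^t$.

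The algorithm $\tester(m,H,G)$ makes $m$ independent calls to $\bfs(G,|H|,\Delta(H))$. It rejects if the union of the returned digraphs contains a copy of $H$, and accepts otherwise. In particular, it always accepts when $G$ is $H$-free.

\section{Testing \texorpdfstring{$H$}{H}-freeness on graphs of bounded expansion}

We will color some vertices of $G$ by vertices of $H$. To distinguish these colors from those of Definition~\ref{def:be}, we call them \emph{labels}.

\subsection{Reduction to a subgraph with a centered labeling}\label{sec:labels}

\begin{lemma}\label{lem:labels}
Let $H$ be a graph with $k\ge2$ vertices, none of them isolated. Let $G$ be $\e$-far from being $H$-free and have a $k$-centered coloring $\chi\colon V(G)\to\{1,\dots,L\}$. Put
\[
  \delta=\frac{\e}{3L\,|E(H)|\,(kL)^k}.
\]
There are a set $U\subseteq V(G)$ and a centered coloring $\pi\colon U\to V(H)$ of $G[U]$ such that:
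\begin{enumerate}
\item[\rm(a)] for every $v\in U$ and every neighbor $b$ of $\pi(v)$ in $H$, a query at $v$ returns a vertex of $U$ labeled $b$ with probability at least $\delta$;
\item[\rm(b)] for every component $C$ of $H$, at least $\delta|G|$ vertices of $U$ have their label in $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=|G|$, and take a maximal family of edge-disjoint copies of $H$ in $G$. Deleting their edges makes $G$ $H$-free, so there are more than $\e n/|E(H)|$ of them.

Choose maps $\pi\colon V(G)\to V(H)$ and $\sigma\colon V(H)\to\{1,\dots,L\}$ independently and uniformly at random. Keep a copy $h$ of the family if
\[
  \pi(h(a))=a\quad\text{and}\quad\chi(h(a))=\sigma(a)\qquad\text{for all }a\in V(H).
\]
Each copy is kept with probability $(kL)^{-k}$, so we can fix $\pi$ and $\sigma$ that keep at least $3\delta Ln$ copies.

Next, as long as some vertex $v$ lies in at least one but fewer than $\delta\deg^G(v)$ of the remaining copies, discard all copies containing $v$. No vertex is treated twice, so by Observation~\ref{obs:edges} we discard at most $2\delta|E(G)|\le2\delta Ln$ copies. At least $\delta Ln$ copies remain. Let $U$ be the set of their vertices, and restrict $\pi$ to $U$.

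On $U$ we have $\chi=\sigma\circ\pi$, so $\chi$ takes at most $k$ values there. Hence every nonempty connected subgraph of $G[U]$ has a vertex of unique color. Its label is unique as well, since equal labels imply equal colors. Thus $\pi$ is centered.

For (a), the vertex $v$ lies in at least $\delta\deg^G(v)$ remaining copies $h$, and $\deg^G(v)>0$. Each such copy maps $\pi(v)$ to $v$, so it contains the edge from $v$ to the vertex $h(b)\in U$, which is labeled $b$. These edges are distinct because the copies are edge-disjoint.

For (b), the remaining copies map a fixed edge of $C$ to at least $\delta Ln$ distinct edges. By Observation~\ref{obs:edges} these edges have at least $\delta n$ endpoints, and all of them have their label in $C$.
\end{proof}

\subsection{Constructing copies of \texorpdfstring{$H$}{H} from a centered labeling}\label{sec:copy}

Label the vertices of a $6$-cycle $1,2,3,1,2,3$. Every vertex sees the same labels as it would in a triangle, yet there is no triangle. This labeling is not centered, since every label occurs twice. We show that centered labelings admit no such example.

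\begin{definition}
Let $H$ be a graph, $D$ a digraph, and $\pi\colon V(D)\to V(H)$ a labeling. A vertex $v$ of $D$ is \emph{saturated} (for $H$) if, for every neighbor $b$ of $\pi(v)$ in $H$, some out-neighbor of $v$ is labeled $b$.
\end{definition}

\begin{lemma}\label{lem:copy}
Let $H$ be a connected graph, $D$ a digraph with a centered coloring $\pi\colon V(D)\to V(H)$, and $r$ a vertex of $D$. Assume that every vertex at distance less than $|H|$ from $r$ is saturated.

Then $D$ contains a copy $h$ of $H$ such that, for every $a\in V(H)$, the vertex $h(a)$ is labeled $a$ and is at distance less than $|H|$ from $r$.
\end{lemma}
\begin{proof}
We use induction on $k=|H|$. If $k=1$, the vertex $r$ is the copy, so let $k\ge2$. A path of $H$ starting at $\pi(r)$ has fewer than $k$ edges. By saturation we can \emph{follow} it in $D$: there is a directed path from $r$ with the same sequence of labels.

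Let $B$ be the set of vertices at distance at most $k$ from $r$. It induces a connected subgraph, so some $x\in B$ has a label $a$ that occurs nowhere else in $B$. Following a path from $\pi(r)$ to $a$, we reach a vertex labeled $a$ in fewer than $k$ steps, and this vertex must be $x$. Put $h(a)=x$.

Let $C$ be a component of $H-a$, and let $D'$ be the subdigraph of $D$ induced by the vertices with label in $C$. A shortest path from $\pi(r)$ to $C$ has only its last vertex in $C$, so it has at most $k-|C|$ edges. Following it, we reach a vertex $r'$ of $D'$. Every vertex at distance less than $|C|$ from $r'$ in $D'$ is at distance less than $k$ from $r$ in $D$. It is therefore saturated for $H$ in $D$, and hence for $C$ in $D'$. The induction hypothesis, applied to $C$, $D'$, and $r'$, defines $h$ on $C$, with the right labels and at distance less than $k$ from $r$. Do this for every component of $H-a$.

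The map $h$ is injective because its values have distinct labels. It remains to check the edges $ab$ of $H$ incident to $a$. The vertex $h(b)$ is at distance less than $k$ from $r$, so it has an out-neighbor labeled $a$. This out-neighbor lies in $B$, so it is $x=h(a)$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:test}

\begin{theorem}\label{thm:main}
Let $\Cc$ be a class of bounded expansion, $H$ a graph, and $\e>0$. In the random neighbor model, $H$-freeness has a tester on $\Cc$ with proximity parameter $\e$, one-sided error, and constant query complexity.
\end{theorem}
\begin{proof}
We may assume that $H$ has $k\ge2$ vertices, none of them isolated. Take $L$ from Definition~\ref{def:be} with $p=k$, and $\delta$ from Lemma~\ref{lem:labels}. Put
\[
  \Delta=\Delta(H),\qquad N=k\Delta^k,\qquad m=\lceil k\,\delta^{-(N+1)}\rceil .
\]
Then $\tester(m,H,G)$ makes at most $mN$ queries and accepts every $H$-free graph. Let $G\in\Cc$ be $\e$-far from being $H$-free, and take $U$ and $\pi$ from Lemma~\ref{lem:labels}.

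For each $a\in V(H)$, list all its neighbors as $b_1(a),\dots,b_\Delta(a)$, with repetitions if needed. In a call to $\bfs(G,k,\Delta)$, say that the $i$th query at a vertex $v\in U$ is \emph{correct} if it returns a vertex of $U$ labeled $b_i(\pi(v))$.

Fix a component $C$ of $H$ and consider one call. By (b), with probability at least $\delta$ the root lies in $U$ and has its label in $C$. As long as the queries are correct, the same then holds for every discovered vertex. So by (a), conditionally on any such history, the next query is correct with probability at least $\delta$. There are at most $N$ queries. Hence, with probability at least $\delta^{N+1}$, the root has its label in $C$ and all queries are correct.

In this event, the returned digraph lies within $G[U]$, so $\pi$ is a centered coloring of it, with values in $V(C)$. Every vertex at distance less than $k$ from the root has been queried, and is therefore saturated for $C$. Since $|C|\le k$, Lemma~\ref{lem:copy} shows that the call has found a copy of $C$ with labels in $C$.

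The probability that none of the $m$ calls finds such a copy is at most $(1-\delta^{N+1})^m\le e^{-k}$. So with probability at least $1-ke^{-k}>2/3$, one is found for every component of $H$. These copies use disjoint sets of labels, so they are vertex-disjoint. Together they form a copy of $H$, and the tester rejects.
\end{proof}

As in~\cite{CS19,HKMPV26}, the theorem extends to a finite set $\mathbb H$ of forbidden subgraphs. A graph that is $\e$-far from being $\mathbb H$-free is $\e/|\mathbb H|$-far from being $H$-free for some $H\in\mathbb H$, so it suffices to run one tester for each member of $\mathbb H$.

\section{Outlook}

The proof uses the class $\Cc$ only through the number $L$ of colors in one $|H|$-centered coloring. For fixed $H$, the number $mN$ of queries is bounded by a polynomial in $L$ and $1/\e$. This bears on nowhere dense classes, which~\cite{HKMPV26} proposes as a next step. For every $p$ and $\eta>0$, the graphs $G$ of a nowhere dense class $\Cc$ have $p$-centered colorings with $O_{\Cc,p,\eta}(|G|^\eta)$ colors (see~\cite{NO11,Sie25}). Hence, for every $\eta>0$, the same algorithm tests $H$-freeness on $\Cc$ with one-sided error and $O_{\Cc,H,\e,\eta}(|G|^\eta)$ queries, with no change to the notion of being $\e$-far.

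We have not tried to optimize the degree of the polynomial, which is large because we ask every query of a call to be correct. It would be interesting to determine the best exponent of $1/\e$ for a given $H$.

\end{document}
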